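\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sh}{\operatorname{sh}}

\begin{document}

\title{A short proof of the rainbow Cameron--Erd\H{o}s theorem for generalized Sidon sets of multidimensional grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
\begin{center}{\small\bf Abstract}\end{center}
{\small
The $B_{k,h}$-equation requires $k$ groups of $h$ points of the grid $[n]^d$ to have equal sums. Li and Wang proved that almost every $r$-coloring of an almost full subset of $[n]^d$ with no rainbow solution to this equation uses $kh-1$ colors, and that $[n]^d$ has more such colorings than any proper subset. Their proof uses hypergraph containers, supersaturation and stability. We give a short, self-contained proof that needs none of these. It consists of two pigeonhole arguments and a Sauer--Shelah inequality applied to blocks of points. It also covers every subset of density at least $1-\delta$, for a constant $\delta>0$, and shows that colorings with at least $kh$ colors are exponentially rare.

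\vskip 0.1in \noindent {\bf AMS Subject Classification (2020)}: 05A16, 05D05, 11B75
\vskip 0.1in \noindent {\bf Keywords}: rainbow Cameron--Erd\H{o}s problem, Sidon sets, typical structure, shattering, Sauer--Shelah lemma
}
\end{minipage}
\end{center}

\section{Introduction}
\label{sec:intro}

Many enumeration problems ask how many objects avoid a given configuration and what most of them look like. Cameron and Erd\H{o}s~\cite{CaEr} posed such problems for sets of integers, and Erd\H{o}s and Rothschild~\cite{Erd} for edge-colorings of graphs. For colorings of integers in which the forbidden configuration is rainbow, Cheng, Jing, Li, Wang and Zhou~\cite{CJLWZ} treated sums, Li, Broersma and Wang~\cite{LBW} treated $3$-term progressions, and Lin, Wang and Zhou~\cite{LWZ} treated progressions of any length. These works rely on the container method of Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}.

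Write $[n]=\{1,\ldots,n\}$, and fix integers $d\geq 1$, $k\geq 2$, $h\geq 2$ and $r\geq kh$. The {\it $B_{k,h}$-equation} is
$$\sum_{i=1}^{h}x_{1,i}=\sum_{i=1}^{h}x_{2,i}=\cdots=\sum_{i=1}^{h}x_{k,i},\qquad x_{\ell,i}\in[n]^d.$$
Points with different colors are different, so only solutions in distinct points matter here. Accordingly, a {\it solution} will mean a set of $kh$ points that splits into $k$ groups of size $h$ with equal sums. An $r$-coloring $c\colon A\to[r]$ of a set $A\subseteq[n]^d$ is {\it rainbow-free} if no solution contained in $A$ receives $kh$ distinct colors. Let $g_r(A)$ be the number of rainbow-free $r$-colorings of $A$. Li and Wang~\cite{LW} proved the following theorem, whose case $d=1$, $k=h=2$ settled a conjecture from~\cite{LWZ}.

\begin{theorem}[Li and Wang~\cite{LW}]\label{th:main}
Let $n$ be sufficiently large. Every $A\subseteq[n]^d$ with $|A|\geq n^d-\frac{n^d}{\log n}$ satisfies
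$$g_r(A)=(1+o(1))\binom{r}{kh-1}(kh-1)^{|A|},$$
and a $1-o(1)$ proportion of its rainbow-free $r$-colorings use exactly $kh-1$ colors. In addition, $g_r(A)<g_r([n]^d)$ for every proper subset $A$ of $[n]^d$.
\end{theorem}

The proof in~\cite{LW}, which is the only earlier one we know, builds containers from supersaturation and co-degree estimates. It then proves that the relevant containers are nearly monotonous in their color lists, and finally counts the colorings that deviate slightly from a set of $kh-1$ colors. We give a much shorter proof that quotes no outside result. It yields the following stronger statement, from which Theorem~\ref{th:main} follows in a few lines.

\begin{theorem}\label{th:strong}
There are constants $\delta,\varepsilon>0$, depending only on $d,k,h$, such that the following hold for all sufficiently large $n$ and all $A\subseteq[n]^d$.
\begin{itemize}
\item[{\rm (i)}] $g_r(A)\leq (kh-1)^{|A|}\,2^{O(n^{d/2}\log n)}$.
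\item[{\rm (ii)}] If $|A|\geq(1-\delta)n^d$, then at most $2^{-\varepsilon n^d}(kh-1)^{|A|}$ rainbow-free $r$-colorings of $A$ use $kh$ or more colors.
\end{itemize}
\end{theorem}

\begin{remark}\label{re:credit}
Several ingredients have precedents.
\begin{itemize}
\item[(1)] Lemma~\ref{le:sauer} is a version of the lemma of Sauer~\cite{Sau}, Shelah~\cite{She} and Vapnik and Chervonenkis~\cite{VC}, in the counting form due to Pajor~\cite{Paj}. For larger alphabets, bounds of this kind are due to Haussler and Long~\cite{HL}, Daniely, Schapira and Shahaf~\cite{DSS}, Charikar and Pabbaraju~\cite{CP}, and Gao, Ma, Rong and Tran~\cite{GMRT}. We only let the threshold depend on the coordinate, and the proof is the usual induction. Shattering has been used before to count graphs~\cite{ABBM} and orientations~\cite{KM,BJS}.
\item[(2)] Two observations are taken from~\cite{LW} and have analogues in~\cite{LWZ}. Two large sets with different lists of $kh-1$ colors contain a rainbow solution, and a point of an unusual color constrains linearly many disjoint sets.
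\item[(3)] The new step is Lemma~\ref{le:key}, together with the choice of blocks in Section~\ref{subsec:counting}. It treats all colorings with at least $kh$ colors at once, whether or not they are close to a coloring with fewer colors. This is why no stability theorem is needed.
\end{itemize}
\end{remark}

Section~\ref{sec:sketch} outlines the argument, and Section~\ref{sec:prelim} contains three elementary lemmas. The key estimate is proved in Section~\ref{sec:key}, and both theorems are deduced in Section~\ref{sec:proof}. Section~\ref{sec:conclu} applies the same argument to a question left open in~\cite{LW}.

\section{Proof sketch of Theorem~\ref{th:main}}
\label{sec:sketch}

Put $q=kh-1$. The proof has three steps.
\begin{description}
\item[Step 1. Shattering.] Partition $A$ into bounded blocks and give the $i$th block a budget $t_i$. A family of colorings has size at most $2^{o(n^d)}\prod_i t_i$, unless there are many blocks on which it realizes $t_i+1$ patterns each, independently of one another.
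\item[Step 2. Budgets.] For rainbow-free colorings, a single point can be given budget $q$. A block of $b$ points can be given budget $q^b-1$, provided that for each set of $q$ colors some pattern in those colors is forbidden on it. Indeed, a block over budget offers two different lists of $q$ colors, and many such blocks produce a rainbow solution.
\item[Step 3. Blocks.] If a coloring uses $q+1$ colors, fix one point of each. Every set of $q$ colors misses one of these points' colors. So a block that completes each of the $q+1$ points to a solution qualifies for the smaller budget. There are linearly many disjoint blocks of this kind, which gives an exponential saving.
\end{description}

\section{Preliminaries}
\label{sec:prelim}

From now on $n$ is sufficiently large, and implicit constants depend only on $d,k,h,r$. We write $\binom{[r]}{q}$ for the family of $q$-subsets of $[r]$, and we set
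$$N=n^d,\qquad q=kh-1,\qquad b=khq,\qquad D=\left\lceil\sqrt{kh^dN}\right\rceil,\qquad \delta=\frac{1}{2q(5kh)^d}.$$

\subsection{Finding solutions to the $B_{k,h}$-equation}

Each lemma in this subsection produces just one solution.

\begin{lemma}\label{le:two}
Let $X,Y\subseteq[n]^d$ be disjoint, with $|X|=D$ and $|Y|=(h-1)D$. Then some solution has $k$ points in $X$ and its other $kh-k$ points in $Y$.
\end{lemma}

\begin{proof}
List $Y$ in lexicographic order and cut the list into consecutive pieces $Y_1,\ldots,Y_D$ of size $h-1$. Let $z_j$ be the sum of the points of $Y_j$. The lexicographic order respects addition, so $z_1,\ldots,z_D$ are distinct. There are $D^2\geq k(hn)^d$ pairs $(x,j)\in X\times[D]$, and $x+z_j\in[hn]^d$ for each of them. Hence some $k$ pairs give the same value of $x+z_j$. Given this value, each of $x$ and $j$ determines the other. The $k$ corresponding sets $\{x\}\cup Y_j$ are therefore pairwise disjoint, and their union is the required solution.
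\end{proof}

\begin{lemma}\label{le:star}
Let $v\in[n]^d$, and let $U\subseteq[n]^d$ satisfy $|U|\leq 2\delta N$. Then there is a $q$-set $S\subseteq[n]^d\setminus U$ such that $S\cup\{v\}$ is a solution.
\end{lemma}

\begin{proof}
The $k$ sets of integers
$$\{\ell,\ \ell+k,\ \ldots,\ \ell+(h-2)k\}\cup\{(h-1)(2k-\ell)\}\qquad(0\leq \ell\leq k-1)$$
are pairwise disjoint, have size $h$, and have equal sums. Their union $\Lambda$ contains $0$ and lies in $[0,2kh)$.

Reflecting a coordinate by $x\mapsto n+1-x$ preserves solutions, so we may assume that all coordinates of $v$ are at most $(n+1)/2$. Let $w=\lfloor n/(4kh)\rfloor$, so that $w>n/(5kh)$. For each $u\in[w]^d$, the set $\{v+\lambda u\colon \lambda\in\Lambda\}$ is a solution in $[n]^d$ containing $v$. A point of $U$ and a nonzero $\lambda\in\Lambda$ determine at most one $u$ for which $v+\lambda u$ equals that point. Since $q|U|\leq (n/(5kh))^d<w^d$, there is a $u$ for which $S=\{v+\lambda u\colon\lambda\in\Lambda\setminus\{0\}\}$ misses $U$.
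\end{proof}

\subsection{A shattering inequality}

Let $\Sigma_1,\ldots,\Sigma_m$ be finite sets, let $t_1,\ldots,t_m$ be positive integers, and let $\F\subseteq\Sigma_1\times\cdots\times\Sigma_m$.

\begin{definition}
A {\it box} is a tuple $(L_i)_{i\in I}$, where $I\subseteq[m]$ and each $L_i$ is a subset of $\Sigma_i$ of size $t_i+1$. The family $\F$ {\it shatters} this box if every element of $\prod_{i\in I}L_i$ extends to a member of $\F$. In particular, the box with $I=\emptyset$ is shattered exactly when $\F\neq\emptyset$. Let $\sh(\F)$ be the number of boxes that $\F$ shatters.
\end{definition}

\begin{lemma}\label{le:sauer}
$|\F|\leq t_1\cdots t_m\cdot\sh(\F)$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $\F'$ be the projection of $\F$ to the first $m-1$ coordinates. For each $(t_m+1)$-subset $L$ of $\Sigma_m$, let
$$\F_L=\{f\in\F'\colon (f,\sigma)\in\F\text{ for all }\sigma\in L\}.$$
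If $f\in\F'$ has $e$ extensions in $\F$, then it lies in $\binom{e}{t_m+1}\geq e-t_m$ of the families $\F_L$. Summing over $f$ and applying the induction hypothesis gives
$$|\F|\leq t_m|\F'|+\sum_L|\F_L|\leq t_1\cdots t_m\Big(\sh(\F')+\sum_L\sh(\F_L)\Big).$$
The family $\F$ shatters every box shattered by $\F'$. It also shatters every box obtained by appending $L_m=L$ to a box shattered by $\F_L$. These boxes are all different, so the last bracket is at most $\sh(\F)$.
\end{proof}

\section{Shattering analysis}
\label{sec:key}

The next lemma gives both parts of Theorem~\ref{th:strong}.

\begin{lemma}\label{le:key}
Let $\F$ be a family of rainbow-free $r$-colorings of a set $A\subseteq[n]^d$. Let $s\geq0$, and let $B_1,\ldots,B_s$ be pairwise disjoint $b$-subsets of $A$ such that
\begin{itemize}
\item[$(\ast)$] for every $i\in[s]$ and every $C\in\binom{[r]}{q}$, some map $B_i\to C$ extends to no member of $\F$.
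\end{itemize}
Then $|\F|\leq(1-q^{-b})^s\,q^{|A|}\,2^{O(\sqrt N\log N)}$.
\end{lemma}

\begin{proof}
Add singletons $B_{s+1},\ldots,B_m$ to obtain a partition of $A$ into {\it blocks}. Regard $\F$ as a subset of $\Sigma_1\times\cdots\times\Sigma_m$, where $\Sigma_i$ is the set of maps $B_i\to[r]$. Put $t_i=q^b-1$ for $i\leq s$ and $t_i=q$ for $i>s$. Then
$$t_1\cdots t_m=(1-q^{-b})^s\,q^{|A|}.$$
We show that every shattered box $(L_i)_{i\in I}$ has $|I|<T$, where $T=\binom{r}{q}^2hD=O(\sqrt N)$. As there are at most $2^{r^b}N$ possible pairs $(i,L_i)$, this gives $\sh(\F)\leq(2^{r^b}N+1)^T=2^{O(\sqrt N\log N)}$, and Lemma~\ref{le:sauer} finishes the proof.

Fix a shattered box $(L_i)_{i\in I}$. For $i\in I$ and $x\in B_i$, call $P(x)=\{\sigma(x)\colon\sigma\in L_i\}$ the {\it palette} of $x$.

\begin{claim}\label{cl:two}
For each $i\in I$ there are points $x_i,y_i\in B_i$, possibly equal, and two different sets $C_i,C_i'\in\binom{[r]}{q}$ with $C_i\subseteq P(x_i)$ and $C_i'\subseteq P(y_i)$.
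\end{claim}

\begin{proof}
If some point of $B_i$ has more than $q$ colors in its palette, take that point as both $x_i$ and $y_i$. This always happens when $i>s$. Otherwise $i\leq s$ and
$$q^b=|L_i|\leq\prod_{x\in B_i}|P(x)|\leq q^b.$$
So all these palettes have size $q$, and $L_i$ is their full product. Every element of $L_i$ extends to a member of $\F$, so by $(\ast)$ two of the palettes differ.
\end{proof}

Suppose that $|I|\geq T$. Then some $hD$ indices $i\in I$ have the same pair $(C_i,C_i')=(C,C')$. Let $X$ consist of the points $x_i$ for $D$ of these indices, and let $Y$ consist of the points $y_i$ for the other $(h-1)D$ indices. Take a solution $Z\subseteq X\cup Y$ from Lemma~\ref{le:two}. Give the $k$ points of $Z\cap X$ distinct colors from $C$, at least one of which is not in $C'$. At least $q-(k-1)=kh-k$ colors of $C'$ remain unused, so we can give distinct unused colors from $C'$ to the points of $Z\cap Y$.

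The points of $Z$ lie in different blocks, and each has received a color from its palette. Since the box is shattered, this rainbow coloring of $Z$ extends to a member of $\F$, a contradiction.
\end{proof}

\section{Completing the proof}
\label{sec:proof}

\subsection{Counting and typical structures}
\label{subsec:counting}

\begin{proof}[Proof of Theorem~\ref{th:strong}]
Part (i) is the case $s=0$ of Lemma~\ref{le:key}.

For part (ii), let $|A|\geq(1-\delta)N$. Fix distinct points $v_1,\ldots,v_{kh}\in A$ and distinct colors $a_1,\ldots,a_{kh}\in[r]$. Let $\F$ be the family of rainbow-free $r$-colorings $c$ of $A$ with $c(v_j)=a_j$ for all $j$. There are at most $(rN)^{kh}$ such families, and they cover all rainbow-free colorings that use at least $kh$ colors.

Let $s=\lfloor\delta N/b\rfloor$. Using Lemma~\ref{le:star} repeatedly, choose pairwise disjoint $q$-sets $S_{i,j}\subseteq A$, for $i\in[s]$ and $j\in[kh]$, such that $S_{i,j}\cup\{v_j\}$ is a solution. At each step, $U$ is the union of $[n]^d\setminus A$ and the sets already chosen, so $|U|\leq\delta N+sb\leq2\delta N$ as required. Put
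$$B_i=S_{i,1}\cup\cdots\cup S_{i,kh}.$$

These blocks satisfy $(\ast)$. Indeed, given $C\in\binom{[r]}{q}$, choose $j$ with $a_j\notin C$, and take any map $B_i\to C$ that is injective on $S_{i,j}$. An extension of it in $\F$ would make $S_{i,j}\cup\{v_j\}$ rainbow. By Lemma~\ref{le:key}, the number of rainbow-free colorings with at least $kh$ colors is therefore at most
$$(rN)^{kh}\,(1-q^{-b})^{\lfloor\delta N/b\rfloor}\,q^{|A|}\,2^{O(\sqrt N\log N)}\leq 2^{-\varepsilon N}q^{|A|},\qquad\text{where }\varepsilon=\frac{\delta}{2bq^b}.\qedhere$$
\end{proof}

We now deduce the first two assertions of Theorem~\ref{th:main}. Let $|A|\geq(1-\delta)N$, which holds in particular when $|A|\geq N-N/\log n$. Every coloring with at most $q$ colors is rainbow-free. There are at most $\binom{r}{q}q^{|A|}$ of these, and at least $\binom{r}{q}\big(q^{|A|}-q(q-1)^{|A|}\big)$ of them use exactly $q$ colors. By Theorem~\ref{th:strong}~(ii),
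\begin{equation}\label{eq:count}
g_r(A)=(1+o(1))\binom{r}{q}q^{|A|}
\end{equation}
uniformly in $A$, and a $1-o(1)$ proportion of the rainbow-free colorings use exactly $q$ colors.

\subsection{Extremal structure}

Let $A$ be a proper subset of $[n]^d$. If $|A|\geq(1-\delta)N$, then \eqref{eq:count} gives
$$g_r(A)\leq\Big(\frac1q+o(1)\Big)g_r([n]^d)<g_r([n]^d).$$
Otherwise Theorem~\ref{th:strong}~(i) gives
$$g_r(A)\leq q^{(1-\delta)N}\,2^{O(\sqrt N\log N)}<q^N\leq g_r([n]^d).$$
This proves the last assertion of Theorem~\ref{th:main}. \qed

\section{Concluding remarks}
\label{sec:conclu}

The equation enters the proof only through Lemmas~\ref{le:two} and~\ref{le:star}, so the argument transfers to other configurations. For example, let $2\leq t\leq d$. A {\it nondegenerate $t$-dimensional parallelotope} is a set
$$\Big\{x+\sum_{i=1}^t\epsilon_iu_i\colon\epsilon_1,\ldots,\epsilon_t\in\{0,1\}\Big\}$$
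with $u_1,\ldots,u_t$ linearly independent. Li and Wang~\cite[Section~6]{LW} asked about colorings with no rainbow set of this form, and settled the case $t=2$. In fact Theorem~\ref{th:main} holds for every such $t$, with $k=2^{t-1}$, $h=2$, and these parallelotopes in place of solutions. We check the two lemmas.

First, Lemma~\ref{le:two} holds for some $D=o(N)$. To see this, fix $\gamma>0$ and let $X,Y\subseteq[n]^d$ be disjoint sets of size at least $\gamma N$; the implicit constants in this paragraph may depend on $\gamma$. The grid has fewer than $2^dN$ differences, so $Z_1=X\cap(Y-u_1)$ has size $\Omega(N)$ for some $u_1\neq0$. Suppose that $i<t$ and $|Z_i|=\Omega(N)$. Only $O(N^2/n)$ pairs of grid points have their difference in the span of $u_1,\ldots,u_i$, as this is a proper subspace. Hence $Z_{i+1}=Z_i\cap(Z_i-u_{i+1})$ has size $\Omega(N)$ for some $u_{i+1}$ outside that span. Any $x\in Z_t$ then gives a parallelotope with half of its points in $X$ and half in $Y$.

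Second, Lemma~\ref{le:star} holds for a suitable constant $\delta>0$. Reflect as before, let $w=\lfloor n/(3t)\rfloor$, and take $x=v$ and $u_1,\ldots,u_t\in[w]^d$. There are $(1-o(1))w^{dt}$ linearly independent choices, and each point of $U$ is a vertex other than $v$ for at most $qw^{d(t-1)}$ of them. So some choice avoids $U$ whenever $|U|\leq w^d/(2q)$.

In the proof of Lemma~\ref{le:key} we now have $T=o(N)$, and hence $\sh(\F)\leq\sum_{j<T}\binom{N}{j}2^{r^bj}=2^{o(N)}$. Section~\ref{sec:proof} goes through unchanged with this factor in place of $2^{O(\sqrt N\log N)}$.

\end{document}
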